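\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\C{\mathbb{C}}
\newcommand\Hy{\mathbb{H}}
\newcommand\Bi{Bi(m)}
\newcommand\hBi{\widehat{Bi}(m)}
\newcommand\hG{\widehat{\Gamma}}
\newcommand\hH{\widehat{H}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fp{\mathfrak{p}}
\newcommand\M{\mathcal{M}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{An elementary classification of reflective and quasi-reflective Bianchi groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Belolipetsky and Mcleod determined which Bianchi groups and extended Bianchi groups are reflective or quasi-reflective, using a spectral bound and a computer examination of about two hundred fields. We give an elementary proof of their complete classification which can be checked by hand. The main tool is the central symmetries contained in these groups.
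\end{abstract}
\maketitle

\section{Introduction}

In 1892 Bianchi \cite{bianchi} found that for square-free $m\le 19$, other than $14$ and $17$, the reflections of the group $\Bi$ generate a subgroup of finite index. The question of how far this list extends was taken up almost a century later. Vinberg \cite{vinberg} proved that the extended group $\hBi$ can be reflective only if the class group of $\Q(\sqrt{-m})$ has exponent dividing $4$. Shaiheev \cite{shaiheev} examined the range $m\le 30$, and Shvartsman \cite{shvartsman} showed geometrically that $\Bi$ is not reflective when $m\ge 22$ and $m\equiv 1,2 \pmod 4$. Ruzmanov \cite{ruzmanov} discovered the quasi-reflective examples. Scharlau and Walhorn \cite{SW} listed the maximal non-cocompact arithmetic reflection groups in dimension $3$; proofs that their list is complete, by Scharlau and by Allcock, are announced in \cite{ADFKW}.

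The classification for Bianchi groups was completed by Belolipetsky and Mcleod \cite{BM}. Their proof starts from the spectral method of \cite{agol,belolipetsky}, which combines conformal volume, the Li--Yau inequality and a spectral gap, and leaves $882$ fields. A computation of class groups cuts this number to $204$. Vinberg's algorithm is then run by computer, and the unwanted groups are eliminated one at a time, by counting cusps or by finding a loxodromic symmetry of the Coxeter polyhedron. The details of this last step are in \cite{mcleod}.

The proof given here uses none of these tools. If a group is reflective or quasi-reflective, the symmetries of its Coxeter polyhedron have a common fixed point, possibly at infinity. Suppose that the group contains the central symmetry in a point $x$ of the polyhedron which lies on no hemispherical mirror. Then the fixed point is confined to a vertical plane through $x$. Congruences at the primes $2$, $3$ and $5$ supply such points $x$, and a single identity, formula \eqref{eq:key}, controls all the mirrors which could interfere. In this way the fixed point is placed in two disjoint planes. Ten values of $m$ need an additional check, which for seven of them consists in seeing that one or two small integers are not squares. The values of $m$ which survive are exactly the nineteen that occur in the classification. For them we cover a rectangle by at most seven discs and apply a Euclidean descent. The Coxeter diagrams, which are also given in \cite{BM}, are neither needed nor obtained.

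Several ingredients are borrowed. The description of the reflections goes back to Bianchi; see also \cite{vinberg,vulakh} and \cite[Lemma~6.1]{BM}. The common fixed point is a generalised Weyl vector in the sense of Nikulin \cite{nikulin}. Symmetries of the polyhedron are a standard way to disprove reflectivity \cite{bugaenko,BM}, and the closest precedent for a uniform geometric argument is \cite{shvartsman}, which we know only through the account in \cite{BM}. Vertical planes at rational levels are familiar from the work of Zimmert \cite{zimmert}. Descent by a covering with discs is the method of Bianchi and Swan \cite{swan}, and the use of a covering radius at a cusp follows Conway \cite{conway}. Our contribution is the systematic use of central symmetries, which treats both families of groups and both properties at once.

The paper has the following plan. Section~\ref{sec:statements} states the theorems and Section~\ref{sec:model} describes the reflections and central symmetries. Section~\ref{sec:refl} locates the fixed point, and Section~\ref{sec:finite} deduces all the negative assertions. Section~\ref{sec:lemmas} contains the covering lemmas, which are applied in Section~\ref{sec:proofs} to the remaining groups.

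\section{The main results}\label{sec:statements}

Let $m$ be a square-free positive integer, $O$ the ring of integers of $K=\Q(\sqrt{-m})$, and $\tau$ complex conjugation. Let $\widehat{\mathrm{GL}}_2(O)$ consist of those $g\in\mathrm{GL}_2(K)$ for which $gO^2=\fa O^2$ for some fractional ideal $\fa$. The \emph{Bianchi group} and the \emph{extended Bianchi group} are the lattices
\[
\Bi=\mathrm{PGL}_2(O)\rtimes\langle\tau\rangle,\qquad
\hBi=\widehat{\mathrm{PGL}}_2(O)\rtimes\langle\tau\rangle
\]
in the isometry group of $\Hy^3$.

Given a lattice $\Gamma$, let $W$ be the subgroup generated by its reflections. The mirrors divide $\Hy^3$ into \emph{chambers}, which $W$ permutes simply transitively. Hence $\Gamma=W\rtimes H$, where $H$ is the stabiliser of a chamber. As in \cite{BM}, we call $\Gamma$ \emph{reflective} if $H$ is finite, and \emph{quasi-reflective} if $H$ is infinite and preserves a horosphere.

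\begin{theorem}\label{thm1}
The group $\Bi$ is reflective if and only if $m\le 19$ and $m\ne 14,17$.
\end{theorem}

\begin{theorem}\label{thm2}
The group $\hBi$ is reflective if and only if $m\le 21$ or $m\in\{30,33,39\}$.
\end{theorem}

\begin{theorem}\label{thm3}
The group $\Bi$ is quasi-reflective if and only if $m\in\{14,17,23,31,39\}$. The group $\hBi$ is quasi-reflective if and only if $m\in\{23,31\}$.
\end{theorem}

The values which occur in these statements form the set
\[
\M=\{1,2,3,5,6,7,10,11,13,14,15,17,19,21,23,30,31,33,39\}.
\]

\section{The Hermitian model, reflections and central symmetries}\label{sec:model}

Let $-D$ be the discriminant of $K$, so that $D=m$ if $m\equiv3\pmod 4$ and $D=4m$ otherwise. Put $\delta=i\sqrt D/2$, and for odd $D$ put $\omega=\frac12+\delta$. Then
\[
O=\{\alpha+j\delta:\ j\in\Z,\ \alpha\in jD/2+\Z\},
\]
and every non-real element of $O$ has norm at least $D/4$.

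We abbreviate $\hBi$ to $\hG$, and denote stabilisers by subscripts. A matrix $g\in\mathrm{GL}_2(K)$ lies in $\widehat{\mathrm{GL}}_2(O)$ exactly when
\begin{equation}\label{eq:det}
(\det g)=\fa^2,\qquad\text{where $\fa$ is the ideal generated by the entries of $g$.}
\end{equation}
The class of $\fa$ defines a homomorphism from $\hG$ to the $2$-torsion of the class group, with kernel $\Bi$. Thus $\Bi$ is normal and of finite index in $\hG$.

Write $v=(a,b,z)$ for the Hermitian matrix $\left(\begin{smallmatrix}a&z\\ \bar z&b\end{smallmatrix}\right)$, and set
\[
Q(v)=|z|^2-ab,\qquad (v,v')=z\bar z'+\bar zz'-ab'-a'b,
\]
so that $(v,v)=2Q(v)$. A point $(w,\eta)$ of the upper half-space, with $w\in\C$ and $\eta\ge0$, corresponds to the ray through $(|w|^2+\eta^2,1,w)$, and $\infty$ corresponds to $(1,0,0)$. A matrix $g$ acts by $v\mapsto gvg^*/|\det g|$. By \eqref{eq:det}, the group $\hG$ preserves the lattice $L=\Z\times\Z\times O$.

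A vector $v$ with $Q(v)\ne0$ defines an involution $s_v$ of $\Hy^3$, which acts on the boundary by
\[
s_v(w)=\frac{z\bar w-a}{b\bar w-\bar z}.
\]
If $Q(v)<0$, this is the central symmetry in the point represented by $\pm v$, which lies over $z/b$. If $Q(v)>0$, it is the reflection in the plane orthogonal to $v$. This plane is vertical when $b=0$. When $b>0$ it is the hemisphere with centre $z/b$ and radius $\sqrt{Q(v)}/b$, and a point $x$ lies on or under it exactly when $(x,v)\ge0$.

\begin{definition}
A vector $v=(a,b,z)\in L$ is a \emph{root} if $|Q(v)|$ is square-free and divides $D$, $a$ and $b$. A root is \emph{positive} or \emph{negative} according to the sign of $Q(v)$.
\end{definition}

\begin{lemma}\label{lem:roots}
Let $v\in L$ be primitive, with $k=|Q(v)|\neq0$. Then $s_v\in\hG$ if and only if $v$ is a root. In that case $(v,L)\subset k\Z$, and $s_v\in\Bi$ if and only if $k$ is the norm of an element of $O$. Every reflection in $\hG$ comes from a positive root.
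\end{lemma}

\begin{proof}
The ideal $\fa=(a,b,z,\bar z)$ is equal to its conjugate and is divisible by no integer greater than $1$. It is therefore a product of distinct ramified primes. Its norm $k'$ is a square-free divisor of $D$, with $\fa^2=(k')$ and $\fa\cap\Z=k'\Z$. In particular $k'$ divides $a$, $b$, $k$ and all of $(v,L)$.

By \eqref{eq:det}, we have $s_v\in\hG$ exactly when $k=k'$, and then $v$ is a root. Conversely, if $v$ is a root, then $k$ divides $z\bar z$, so each prime ideal dividing $k$, being ramified, contains $a$, $b$, $z$ and $\bar z$. Hence $k\mid k'$ and $k=k'$. Since $\fa$ is the only ideal of norm $k$, it is principal exactly when $k$ is a norm. Finally, a reflection in $\hG$ preserves $L$, so its $(-1)$-eigenspace contains a primitive vector of $L$.
\end{proof}

\section{Reflection subgroups and their symmetries}\label{sec:refl}

From now on $\Gamma$ is either $\Bi$ or $\hG$, and $W$ is its reflection subgroup. Mirrors and chambers are those of $W$. In both cases $W$ is normal in $\hG$.

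By \eqref{eq:det}, the group $\hG_\infty$ consists of the maps $w\mapsto\varepsilon w+\beta$ and $w\mapsto\varepsilon\bar w+\beta$, with $\varepsilon\in O^\times$ and $\beta\in O$. These all lie in $\Bi$. So the planes $\Re w\in\frac12\Z$ and $\Im w\in\frac{\sqrt m}2\Z$ are mirrors. In this section and the next we assume $m>3$. Then $\varepsilon=\pm1$ and there are no other vertical mirrors. The points which lie over the rectangle
\[
S=\{0\le\Re w\le 1/2,\ \ 0\le\Im w\le\sqrt m/2\}
\]
and strictly under no mirror form a chamber $P$. Let $H$ and $\hH$ be its stabilisers in $\Gamma$ and $\hG$.

\begin{lemma}\label{lem:fixed}
If $\Gamma$ is reflective or quasi-reflective, then $\hH$ fixes a point $\rho=(w_\rho,\eta)$ with $w_\rho\in S$ and $\eta\ge0$.
\end{lemma}

\begin{proof}
The subgroup $H$ is normal and of finite index in $\hH$. If it is finite, then $\hH$ fixes the barycentre of an orbit in $P$. Otherwise $H$ acts on a horosphere as an infinite discrete group of isometries, so it contains a parabolic translation $T$. The only fixed point of $T$ is the centre $\rho$ of the horosphere. For $h\in\hH$ the element $hTh^{-1}\in H$ also fixes $\rho$, whence $h\rho=\rho$. No translation of $\C$ preserves $S$, so $\rho\ne\infty$. As $\rho=\lim T^np$ for $p\in P$, we get $w_\rho\in S$.
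\end{proof}

\begin{lemma}\label{lem:plane}
Let $s\in\hG$ be the central symmetry in a point $x$, and let $\Pi$ be a plane through $x$. Suppose that every mirror which contains $x$, or separates it from the interior of $P$, is orthogonal to $\Pi$. Then every fixed point of $\hH$ in $\Hy^3\cup\partial\Hy^3$ lies in the closure of $\Pi$.
\end{lemma}

\begin{proof}
Take $p$ in the interior of $P$. A mirror separating the chambers $P$ and $sP$ meets the segment $[p,sp]$, whose midpoint is $x$. So this mirror or its image under $s$ meets $[p,x]$. Since $s\Pi=\Pi$, the mirror is orthogonal to $\Pi$ in either case. The element $g\in W$ with $gsP=P$ is a product of reflections in mirrors separating $sP$ from $P$, and hence preserves each side of $\Pi$. But $s$ interchanges the two sides, and therefore so does $gs\in\hH$.
\end{proof}

\section{Finiteness of the list}\label{sec:finite}

Throughout this section we suppose that $\Gamma$ is reflective or quasi-reflective, and take $\rho$ from Lemma~\ref{lem:fixed}. The \emph{level} of $w\in\C$ is $y(w)=\Im w/\Im\delta$.

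Let $x=(a_0,b_0,z_0)$ be a negative root with $Q(x)=-k_0$ and $b_0>0$, regarded also as a point of $\Hy^3$. Assume that $w_0=z_0/b_0$ satisfies $0\le\Re w_0\le\frac12$ and $0<y(w_0)<\frac12$. A hemispherical mirror \emph{covers} $x$ if $x$ lies on or under it. Call $x$ \emph{free} if every mirror covering it has its centre at level $y(w_0)$. No vertical mirror strictly separates $x$ from the interior of $P$, and only $\Re w=0$ and $\Re w=\frac12$ can contain $x$. Lemma~\ref{lem:plane}, applied to the plane $\Im w=\Im w_0$, therefore gives
\begin{equation}\label{eq:level}
y(w_\rho)=y(w_0)\qquad\text{if $x$ is free.}
\end{equation}

Suppose that the mirror of a positive root $r$ covers $x$. By Lemma~\ref{lem:roots} we can write $Q(r)=k$, $r=(a,kn,z)$ and $(x,r)=kt$, with integers $n\ge1$ and $t\ge0$. Put $\zeta=knz_0-b_0z\in O$. The vector $knx-b_0r$ has the form $(*,0,\zeta)$, and evaluating $Q$ on it we find
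\begin{equation}\label{eq:key}
|\zeta|^2=k\bigl(b_0^2-kn(k_0n+b_0t)\bigr)\le k(b_0^2-kk_0).
\end{equation}
The centre of the mirror is at level $y(w_0)$ exactly when $\zeta$ is real. Consequently, if $x$ is not free, then \eqref{eq:key} has a solution with $\zeta$ non-real, and in particular
\begin{equation}\label{eq:bound}
D/4\le k(b_0^2-kk_0)\qquad\text{for some square-free $k\mid D$.}
\end{equation}

To construct $x$ we need a square-free $k_0$ dividing $D$ and $b_0$, and a solution $z_0\in O$ of
\[
|z_0|^2\equiv-k_0\pmod{k_0b_0}.
\]
Reflections in vertical mirrors then bring $\Re w_0$ into $[0,\frac12]$ without changing the level. Table~\ref{tab:roots} lists the solutions which we shall use. In type~I a suitable $\alpha$ exists because $-1-D/4$ is $0$ or $1$ modulo $3$. In type~V we have $j^2\equiv\pm1\pmod 5$, and at least one of $-1\mp D/4$ is a square modulo $5$.

\begin{table}[ht]
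\caption{Negative roots. The last column is the maximum of $k(b_0^2-kk_0)$ over square-free $k$.}\label{tab:roots}
\centering\small
\begin{tabular}{c|l|c|c|l|c|c}
Type & Condition & $b_0$ & $k_0$ & $z_0$ & Level & Bound\\ \hline
I & $3\nmid m$ & 3 & 1 & $\alpha+\delta$ & $1/3$ & 20\\
II & $m\equiv6\ (9)$ & 3 & 3 & $\delta$ ($D$ even), $3/2+\delta$ ($D$ odd) & $1/3$ & 6\\
III & $m\equiv3\ (9)$, $D$ even & 6 & 6 & $\delta$ ($m$ even), $3+\delta$ ($m$ odd) & $1/6$ & 54\\
IV & $m\equiv2,5,6\ (8)$ & 4 & 2 & $2+\delta$, $1+\delta$, $\delta$ respectively & $1/4$ & 30\\
V & $m\equiv1\ (8)$ or $m\equiv3\ (36)$, & 5 & 1 & $\alpha+j\delta$ with $j=1$ or $2$ & $j/5$ & 156\\
 & and $m\ne105,255$ & & & & & \\
VI & $m=105,255$ & 5 & 5 & $2\delta$, $5/2+\delta$ respectively & $2/5$, $1/5$ & 30
\end{tabular}
\end{table}

\begin{lemma}\label{lem:free}
For $m\notin\M$ the roots of Table~\ref{tab:roots} are free, except possibly for type~I with $m=55$ and type~V with $m=57$ or $183$. In these three cases
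\[
y(w_\rho)=\tfrac25-\tfrac25\Re w_\rho,\qquad
y(w_\rho)=\tfrac13+\tfrac13\Re w_\rho,\qquad
y(w_\rho)=\tfrac49-\tfrac29\Re w_\rho,
\]
respectively.
\end{lemma}

\begin{proof}
Since $m\notin\M$, we have $m\ge35$ if $D$ is odd and $m\ge22$ if $D$ is even. Suppose that $x$ is not free. Inequality \eqref{eq:bound} excludes types II and VI, and also type III, where $m\ge57$.

In type I the right side of \eqref{eq:bound} is $8,14,20,14$ for $k=1,2,5,7$. This leaves $m=35$ and $m=55$.

In type IV we have $m\in\{22,26,29\}$ and $k<8$. Hence $k\le2$, which forces $k=2$ and $m=22$.

In type V we have $111\le D\le624$ and $1<k<25$. If $5\mid k$, then $\zeta\in5O$ and $|\zeta|^2\ge25D/4>156$, which is impossible. If $k=2$, then $m=41$. If $k=3$ or $6$, then $m\in\{57,111,183,219\}$. Otherwise $m$ has a prime factor between $7$ and $23$, and $m\in\{57,65,399\}$.

For these ten values of $m$, Table~\ref{tab:ten} shows all the values $|\zeta|^2\ge D/4$ allowed by \eqref{eq:key}. Each is less than $D$, so $\Im\zeta=\pm\Im\delta$ and $4|\zeta|^2-D$ must be the square of the integer $2\Re\zeta$. This happens only three times, always with $n=1$.

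\begin{table}[ht]
\caption{The cases not excluded by \eqref{eq:bound}.}\label{tab:ten}
\centering\small
\begin{tabular}{c|cc|c|ccccccc}
$m$ & 35 & 55 & 22 & 41 & 57 & 65 & 111 & 183 & 219 & 399\\ \hline
$k$ & 5; 7 & 5 & 2 & 2 & 3; 6 or 19 & 13 & 3; 3 & 3 & 3 & 7; 19\\
$|\zeta|^2$ & 20; 14 & 20 & 24 & 46 & 66; 114 & 156 & 66; 39 & 66 & 66 & 126; 114\\
$4|\zeta|^2-D$ & 45; 21 & \textbf{25} & 8 & 20 & \textbf{36}; 228 & 364 & 153; 45 & \textbf{81} & 45 & 105; 57
\end{tabular}
\end{table}

In each of the three cases the four candidates $\pm\zeta,\pm\bar\zeta$ are distinct modulo $b_0O$. The congruence $\zeta\equiv kz_0\pmod{b_0O}$ therefore determines the mirror:
\[
\begin{array}{c|c|c|c}
m & w_0 & \zeta & \text{centre } z/k\\ \hline
55 & (1/2+\delta)/3 & 5/2-\delta & 2\delta/5\\
57 & (1+2\delta)/5 & 3+\delta & \delta/3\\
183 & (1+2\delta)/5 & -9/2+\delta & 1/2+\delta/3
\end{array}
\]
Any other covering mirror has $\zeta$ real. As $b_0$ is a prime not dividing $D$, this forces $b_0\mid n$. Then $\zeta=0$ by \eqref{eq:key}, so the centre would be $w_0$ itself. No vertical mirror contains $x$. Thus Lemma~\ref{lem:plane} applies to the vertical plane through $w_0$ and $z/k$, and gives the stated equations.
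\end{proof}

\begin{proposition}\label{prop:negative}
If $\Gamma$ is reflective or quasi-reflective, then $m\in\M$. If moreover $\Gamma=\Bi$, then $m\ne21,30,33$.
\end{proposition}

\begin{proof}
Suppose that $m\notin\M$ and $D$ is odd. The half-turn $w\mapsto\omega-w$ preserves $S$, and hence $P$. Therefore $w_\rho=\omega/2$, which has real part $\frac14$ and level $\frac12$. One of the types I, II, V, VI is available, and it contradicts \eqref{eq:level} or, for $m=55$ and $183$, the equation in Lemma~\ref{lem:free}.

Suppose that $m\notin\M$ and $D$ is even. One of the types I, II, III is available, and gives $y(w_\rho)\in\{\frac13,\frac16\}$. One of the types IV, V, VI is also available, and gives $y(w_\rho)\in\{\frac14,\frac15,\frac25\}$ unless $m=57$. For $m=57$, type III gives $y(w_\rho)=\frac16$, whereas Lemma~\ref{lem:free} gives $y(w_\rho)\ge\frac13$. This proves that $m\in\M$.

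Now let $\Gamma=\Bi$ with $m=21$, $30$ or $33$. By Lemma~\ref{lem:roots} every mirror has $k=1$ or $k\ge m$. Hence, by \eqref{eq:key}, the root of type IV is free for $m=21,30$, and that of type II is free for $m=33$. Thus $\Im w_\rho\le\sqrt m/3$.

On the other hand, there is a root $r=(a,2,z)$ with $Q(r)=2$, where $z=\delta$ for even $m$ and $z=1+\delta$ for odd $m$. The top of its hemisphere lies at height $1/\sqrt2$ over a corner of $S$. No mirror of $W$ covers this point, since those of radius greater than $\frac12$ are unit hemispheres centred in $O$. Near this point $P$ is therefore the wedge between two vertical walls, and $s_r$ preserves that wedge. So $s_r\in\hH$, and $\rho$ lies on the hemisphere. This gives $\Im w_\rho\ge\sqrt m/2-1/\sqrt2>\sqrt m/3$, a contradiction.
\end{proof}

\section{Covering lemmas}\label{sec:lemmas}

We now allow any $m$, and reverse the argument by choosing the point $\rho$ in advance. Let $\rho$ be a point of $\Hy^3$ or of $K\subset\partial\Hy^3$, with $w_\rho=\omega/2$ if $D$ is odd, and put $G=W\hG_\rho$. Using the vertical mirrors, and for odd $D$ the half-turn $w\mapsto\omega-w$, the group $G_\infty$ moves every point of $\C$ into
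\[
R=\{0\le\Re w\le1/2,\ \ 0\le\Im w\le\sqrt D/4\}.
\]

Let $|g'(w)|$ be the Euclidean scale factor of $g\in\hG$ at $w$. If $g$ does not fix $\infty$, its \emph{isometric disc} is the set where $|g'|\ge1$. For $s_v$ it has centre $z/b$ and squared radius $|Q(v)|/b^2$. Call a closed disc \emph{good} if each of its interior points, with at most one exception, is interior to the isometric disc of some element of $G$.

\begin{lemma}\label{lem:cover}
If finitely many good discs cover $R$, then $G$ has finite index in $\hG$.
\end{lemma}

\begin{proof}
Let $E$ be the set of points of $R$ interior to no isometric disc of $G$. Apart from the permitted exceptions, a point of $E$ lies on the boundaries of two of the given discs, or of one disc and $R$. So $E$ is finite.

The orbit $\hG\cdot(1,0,0)$ consists of primitive isotropic vectors $(a,b,z)\in L$ with $b\ge0$. From each $G$-orbit in it choose a vector with $b$ least. If $b=0$, this vector is $(1,0,0)$. Otherwise it is determined by $w=z/b$, which we may assume to lie in $R$. An element $g$ multiplies $b$ by $1/|g'(w)|$, so $w\in E$ by minimality. Hence $\hG$ is a finite union of double cosets $Gg_i\hG_\infty$. The lemma follows, because $W\subset G$ is normal in $\hG$ and $W_\infty$ has finite index in $\hG_\infty$.
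\end{proof}

For $\rho\in K$ consider the lattice $\Lambda=\{\lambda\in O:\lambda\rho,\lambda\rho^2\in O\}$. Each $\lambda\in\Lambda$ gives a parabolic translation
\[
T_\lambda=\begin{pmatrix}1+\lambda\rho&-\lambda\rho^2\\ \lambda&1-\lambda\rho\end{pmatrix}\in\Bi_\rho,
\]
whose isometric disc, for $\lambda\neq 0$, is $|\lambda(w-\rho)+1|\le1$.

\begin{lemma}\label{lem:parabolic}
If a triangle with vertices in $\Lambda$ has circumradius $c$, then the disc $|w-\rho|\le1/c$ is good.
\end{lemma}

\begin{proof}
The plane is tiled by copies of the triangle with vertices in $\Lambda$, so every point is within distance $c$ of $\Lambda$. If $0<|w-\rho|<1/c$, choose $\lambda\in\Lambda$ with $|\lambda+1/(w-\rho)|\le c$. Then $|\lambda(w-\rho)+1|<1$.
\end{proof}

\begin{lemma}\label{lem:conclude}
Suppose that $G$ has finite index in $\hG$.
\begin{enumerate}
\item If $\rho\in\Hy^3$, then $\Gamma$ and $\hG$ are reflective.
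\item If $\rho\in K$ lies on no mirror of $\Gamma$, then $\Gamma$ is quasi-reflective.
\item If $\rho\in K$ lies on two orthogonal mirrors of $\hG$, then $\hG$ is reflective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The group $\hG_\rho$ is finite, so $W$ has finite index in $\hG$.

(2) Represent $\rho$ by a primitive $u\in L$. The group $\hG_\rho$ fixes $u$, and so preserves each horoball at $\rho$. When $\rho$ is moved to $\infty$, the mirror of a root $r$ acquires a radius proportional to $\sqrt{Q(r)}/|(r,u)|\le\sqrt D$. Hence some horoball at $\rho$ meets no mirror. Let $\hH\cong\hG/W$ be the stabiliser of the chamber containing it. Then $\hG_\rho$ is a subgroup of finite index in $\hH$. For $h\in\hH$ and $\lambda\ne0$, some positive power of $hT_\lambda h^{-1}$ therefore fixes $\rho$, whence $h\rho=\rho$. So the stabiliser of the chamber in $\Gamma$ is the infinite group $\Gamma_\rho$.

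(3) The product of the two reflections is a half-turn fixing $\rho$, and its commutator with $T_\lambda$ is $T_{\pm2\lambda}$. The reflection subgroup of $\hG$ thus contains $W$ and a subgroup of finite index in the plane crystallographic group $\hG_\rho$. So it has finite index in $\hG$.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

Let $m\in\M$. Take $\Gamma=\hG$ if $m=21,30,33$, and $\Gamma=\Bi$ otherwise. We shall cover $R$ by good discs.

The unit disc belongs to the root $(-1,1,0)$ and is always good. It covers $R$ by itself when $D\le12$, that is, for $m=1,2,3,7,11$. For the other values of $m$ the additional discs are given in Table~\ref{tab:cover}. There a root stands for its isometric disc, and $\Delta(w;s)$ is the disc with centre $w$ and squared radius $s$. When $\rho$ is not specified, any point of $\Hy^3$ will do, taken over $\omega/2$ if $D$ is odd.

\begin{table}[p]
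\caption{Discs which, together with the unit disc, cover $R$. Here $Y=\sqrt D/4$ and $Z=\sqrt{14}/3$.}\label{tab:cover}
\centering\small
$\begin{array}{c|c|c|l|r|l|l}
m&\rho&\xi&\text{Disc}&Q&\text{Left}&\text{Right}\\ \hline
5&(4,2,1+\delta)&1/4&(2,2,1+\delta)&2&[0.62,Y]&[0.62,Y]\\ \hline
6&(4,2,\delta)&1/4&(2,2,\delta)&2&[0.73,Y]&[0.73,Y]\\ \hline
10&(4,3,1+\delta)&1/4&(4,3,1+\delta)&-1&&[0.77,1.34]\\
&&&(4,2,\delta)&2&[0.92,Y]&[1.09,Y]\\ \hline
13&(5,3,1+\delta)&1/4&\Delta(2(1+\delta)/7;\,1/7)&&[0.79,1.27]&[0.79,1.27]\\
&&&(4,3,\delta)&1&[0.99,1.42]&\\
&&&(6,2,1+\delta)&2&[1.31,Y]&[1.15,Y]\\ \hline
15&&1/4&(15,15,4+7\omega)&15&&[0.84,Y]\\ \hline
19&&1/4&(2,2,\omega)&1&[0.66,Y]&[0.66,Y]\\ \hline\hline
21&(6,4,1+\delta)&2/5&(42,42,21+8\delta)&21&&[0.83,0.91]\\
&&&(6,4,1+\delta)&-2&[0.90,1.39]&[0.90,1.39]\\
&&&(6,3,\delta)&3&[1.24,1.81]&[1.24,1.81]\\
&&&(10,2,1+\delta)&2&[1.80,Y]&[1.80,Y]\\ \hline
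30&&1/3&(6,6,3+\delta)&3&&[0.68,1.14]\\
&&&(5,5,\delta)&5&[0.80,1.39]&\\
&&&(8,4,2+\delta)&2&&[1.06,1.68]\\
&&&(9,3,\delta)&3&[1.36,2.29]&[1.54,2.11]\\
&&&(50,10,5+4\delta)&5&&[2.05,2.33]\\
&&&(14,2,\delta)&2&[2.24,Y]&[2.24,Y]\\ \hline
33&(12,3,\delta)&1/4&(6,6,3+\delta)&6&&[0.64,1.28]\\
&&&(11,11,2\delta)&11&[0.88,1.21]&\\
&&&(8,4,1+\delta)&2&[1.19,1.68]&[1.19,1.68]\\
&&&(12,3,\delta)&-3&[1.40,2.43]&[1.63,2.20]\\
&&&(27,5,2+2\delta)&1&&[2.17,2.43]\\
&&&(16,2,1+\delta)&2&[2.38,Y]&[2.38,Y]\\ \hline\hline
14&(5,3,1+\delta)&1/3&(4,4,2+\delta)&2&&[0.63,Z]\\
&&&(7,7,2\delta)&7&[0.90,Z]&\\
&&&(28,14,7+5\delta)&7&&[Z,1.42]\\
&&&(6,2,\delta)&2&[Z,Y]&[1.38,Y]\\ \hline
17&(6,3,1+\delta)&1/4&(4,4,1+\delta)&2&[0.79,1.28]&[0.79,1.28]\\
&&&(6,3,\delta)&-1&[1.16,1.59]&\\
&&&\Delta(\rho;\,34/729)&&&[1.24,1.51]\\
&&&(8,2,1+\delta)&2&[1.57,Y]&[1.41,Y]\\ \hline
23&(3,2,\omega)&1/4&\Delta(\rho;\,23/96)&&[0.78,Y]&[0.78,Y]\\ \hline
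31&(4,2,\omega)&1/4&(3,3,1+\omega)&1&&[0.71,1.14]\\
&&&\Delta(3\omega/8;\,1/8)&&[0.75,1.34]&\\
&&&\Delta(\rho;\,31/160)&&[1.03,Y]&[1.03,Y]\\ \hline
39&(5,2,\omega)&1/4&(3,3,\omega)&1&[0.76,1.325]&\\
&&&(3,3,1+\omega)&3&&[0.53,Y]\\
&&&(26,13,6\delta)&13&[1.325,Y]&
\end{array}$
\end{table}

\emph{The discs are good.} By Lemma~\ref{lem:roots}, a positive root $v$ has $s_v\in W$ if $Q(v)\in\{1,m\}$ or if $\Gamma=\hG$. With one exception, every other root in the table is equal or orthogonal to $\rho$, so that $s_v$ fixes $\rho$. The exception is $v=(6,3,\delta)$ for $m=17$. Here $s_v$ sends $\rho=(1+\delta)/3$ to $(-1+\delta)/3$, and the reflection $w\mapsto-\bar w$ sends it back, so again $s_v\in G$.

The disc $\Delta(2(1+\delta)/7;1/7)$ for $m=13$ is the isometric disc of $s_rs_\rho\in\hG_\rho$, where $r=(6,2,1+\delta)$; this element has matrix $\left(\begin{smallmatrix}-4&1+\delta\\ -1+\delta&4\end{smallmatrix}\right)$. The disc $\Delta(3\omega/8;1/8)$ for $m=31$ is the isometric disc of $T_{\bar\omega}$. The three discs centred at $\rho$ come from Lemma~\ref{lem:parabolic}:
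\[
\begin{array}{c|c|c|c}
m&\text{triangle}&\text{squared sides}&c^2\\ \hline
17&0,\ 9,\ 1-\delta&18,\ 81,\ 81&729/34\\
23&0,\ 4,\ 1+\omega&8,\ 12,\ 16&96/23\\
31&0,\ 4,\ \bar\omega&8,\ 16,\ 20&160/31
\end{array}
\]

\emph{The discs cover $R$.} Cut $R$ along $\Re w=\xi$ into a left and a right strip. A disc $\Delta(w_1;s)$ contains all the points of a strip with
\[
|\Im w-\Im w_1|\le\sqrt{s-e^2},
\]
where $e$ is the maximum of $|\Re w-\Re w_1|$ on that strip. The last two columns of the table give intervals of $\Im w$ on which this inequality holds. The unit disc covers the left strip up to $\sqrt{1-\xi^2}$ and the right strip up to $\sqrt3/2$. In every case the listed intervals cover the rest of $[0,\sqrt D/4]$. (For $m=15$ the unit disc covers the whole left strip.) By Lemma~\ref{lem:cover}, the group $G$ has finite index in $\hG$.

If $m\notin\{14,17,23,31,39\}$, then $\rho\in\Hy^3$. Lemma~\ref{lem:conclude}(1) shows that $\hBi$ is reflective, and that $\Bi$ is reflective when $m\ne21,30,33$.

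In the five remaining cases $\rho=z/b$ is the boundary point $(1+\delta)/3$ or $\omega/2$, and $\fp=(b,z)$ is a split prime of norm $b$. If a reflection of $\Bi$ fixed $\rho$, then $\rho$ and $\bar\rho$ would be equivalent under $\mathrm{GL}_2(O)$. The ideals $\fp$ and $\bar\fp$ would then be in the same class, and $\fp^2$ would be principal. But $b^2<D/4$, so the only elements of norm $b^2$ are $\pm b$, and they generate $\fp\bar\fp\ne\fp^2$. By Lemma~\ref{lem:conclude}(2), the group $\Bi$ is quasi-reflective.

For $m=23$ and $31$ every positive root has $Q\in\{1,m\}$. Thus $\hBi$ has the same reflections as $\Bi$, and is quasi-reflective by the same lemma. For $m=14$, $17$ and $39$, respectively, the positive roots
\[
(6,2,\delta),\ (7,7,2\delta);\qquad (8,2,1+\delta),\ (68,34,17+11\delta);\qquad (3,3,1+\omega),\ (26,13,6\delta)
\]
are orthogonal to each other and to $\rho$. So $\hBi$ is reflective by Lemma~\ref{lem:conclude}(3).

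Every group named in Theorems~\ref{thm1}--\ref{thm3} therefore has the stated property. No group has both properties, and by Proposition~\ref{prop:negative} all the other groups have neither. This proves the three theorems. \qed

\end{document}
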